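\documentclass[oneside,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lact}{\mathbin{\triangleright}}
\newcommand{\modc}[1]{\operatorname{mod}_{\mathcal{C}}(#1)}
\newcommand{\bimodc}[1]{\operatorname{bimod}_{\mathcal{C}}(#1)}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
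\newcommand{\iEnd}{\underline{\operatorname{End}}}
\newcommand{\iExt}{\underline{\operatorname{Ext}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}

\title[Gabriel's theorem via projective covers]{Algebras in fusion categories: Gabriel's theorem via projective covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heng and Stroi\'nski proved that every algebra in a separable fusion category is Morita equivalent to an admissible quotient of the path algebra of a species, and that the relations vanish exactly when the algebra is hereditary. We give a short proof from standard facts about module categories. The properties of the radical, the Wedderburn--Malcev splitting and the criterion for heredity are each read off from a projective cover.
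\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $\Bbbk$ of any characteristic.

\subsection*{Motivation and results}
Up to Morita equivalence, a finite-dimensional algebra is given by a quiver with relations, and it is hereditary precisely when there are no relations \cite{Ga}. Heng and Stroi\'nski \cite{HS} extended this description to algebras in a fusion category $\cC$, and thereby to finite $\cC$-module categories. Quivers are replaced by $\cC$-species (Definition~\ref{def:species}), and $\cC$ is assumed to be \emph{separable}, meaning that its Drinfeld centre $\cZ(\cC)$ is semisimple. The purpose of this note is to give a short proof of their theorem.

\begin{introthm}[= Theorems~\ref{thm:gabriel} and~\ref{thm:hereditary}]\label{thm:intro}
Let $\cC$ be a separable fusion category. Every algebra $A$ in $\cC$ is Morita equivalent to $T_Q/I$, where $T_Q$ is the path algebra of a $\cC$-species $Q$ and $I$ is an admissible ideal. For any such pair $(Q,I)$, the algebra $A$ is hereditary if and only if $I=0$, and in that case $Q$ is acyclic.
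\end{introthm}

We also recover the refinements given in \cite{HS}. Basic algebras are presented up to isomorphism, the vertices and arrows of $Q$ are internal End and Ext objects of simple modules, and the Grothendieck group decides whether $Q$ can be taken to be a $\cC$-quiver.

The proof consists mainly of three observations about projective covers. Let $J$ be the radical of $A$ as a right module.
\begin{enumerate}
\item Acting by $X\in\cC$ multiplies the Frobenius--Perron dimension of a projective cover by at most the dimension of $X$. Averaging over the simple objects of $\cC$ forces equality, so the action preserves projective covers. It follows that $J$ is a nilpotent two-sided ideal and that all $A/J$-modules are semisimple.
\item A summand of the bimodule $(A/J)\otimes A$ is a projective cover of the right module $A/J$, and is therefore a copy of $A$. The left action on this summand is a section of $A\to A/J$.
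\item Write $A=B\oplus E\oplus J^2$, with $B$ a subalgebra and $E$ a $B$-bimodule. Multiplication $E\otimes_BA\to J$ is a projective cover. Iterating it shows both that $T_B(E)\to A$ is onto and that it is invertible exactly when $A$ is hereditary.
\end{enumerate}
Separability of $\cC$ is used only to show that $A/J$-bimodules are semisimple, which we deduce from one adjunction. Apart from elementary module theory, the results we quote are (F1)--(F4) in Section~\ref{sec:prelim}.

\subsection*{Similar works}
The only earlier proof of Theorem~\ref{thm:intro} that we know is the one in \cite{HS}. It obtains the radical from the theory of Coulembier, Stroi\'nski and Zorman \cite{CSZ}, which matches ideals in an algebra with stable ideals in its category of projective modules. It splits off $A/J$ using Morita invariance of the centre and the Hochschild theory of \cite{AMS}. For heredity, it proves that the internal Ext graph is acyclic, appeals to the corresponding result for ordinary algebras, and obtains the converse by adapting the unfolding of \cite{EH}. None of these tools is needed here. On the other hand, \cite{CSZ} and parts of \cite{HS} also cover non-semisimple finite tensor categories, which we do not treat.

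Our contribution is the proof, and the intermediate statements are essentially known. Lemma~\ref{lem:cover} and Proposition~\ref{prop:radical} are derived from \cite{CSZ} in \cite[\S4.1]{HS}; Hopf-algebraic predecessors include \cite{LMS,Ni,Sk}. The idea of controlling projective presentations by a Perron--Frobenius argument comes from $2$-representation theory \cite[Theorem~11]{KMMZ}, and Lemma~\ref{lem:cover} is a short form of it suited to fusion categories. Proposition~\ref{prop:separable} is found in \cite{DSS1,KZ}. Our proof of it uses an adjunction of Shimizu \cite[\S3]{Sh} and is close to the coend argument of \cite{KZ}. Proposition~\ref{prop:section} is the categorical Wedderburn--Malcev theorem of \cite{AMS,HS}, proved here by the classical device of lifting a projective module modulo the radical. For ordinary algebras, Proposition~\ref{prop:presentation} belongs to the theory of Hochschild \cite{Ho} and Jans--Nakayama \cite{JN}, and we claim no novelty for its proof in that case. Tensor algebras in tensor categories are studied in \cite{EKW}, and species over finite tensor categories are pursued further in \cite{CH}.

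\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:radical} treats radicals and presentations in an arbitrary fusion category. Section~\ref{sec:main} brings in separability and proves the main theorems.

\section{Preliminaries}\label{sec:prelim}
All categories and functors are $\Bbbk$-linear, and associativity constraints are suppressed.

\subsection{Abelian categories}
A \emph{finite} abelian category is one equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. It is \emph{hereditary} if its global dimension is at most one, or equivalently if subobjects of projectives are projective.

The \emph{radical} $\rad N$ of an object $N$ is the smallest subobject for which the quotient $\tp N:=N/\rad N$ is semisimple. Morphisms send radicals into radicals, epimorphisms send radicals onto radicals, and $\rad^nN=0$ for large $n$.

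A morphism $P\to N$ with $P$ projective is a \emph{projective cover} if it induces an isomorphism on tops. Equivalently, it is an epimorphism with kernel in $\rad P$. Projective covers exist and are unique up to isomorphism over $N$. Any epimorphism from a projective onto $N$ is the direct sum of a projective cover and a map $P'\to0$.

\subsection{Fusion categories and module categories}
From now on $\cC$ is a fusion category, and $\Irr(\cC)$ is a set of representatives of its simple objects. Left and right duals in $\cC$ are isomorphic \cite[Proposition~4.8.1]{EGNO}, and we write $X^\vee$ for either.

In a finite left $\cC$-module category $\cM$, the functor $X^\vee\lact-$ is both left and right adjoint to $X\lact-$. Hence $X\lact-$ is exact and preserves projectives. The internal Hom and Ext objects are defined by
\[
\Hom_\cC(X,\iHom(M,N))\simeq\Hom_\cM(X\lact M,N),\qquad
\Hom_\cC(X,\iExt(M,N))\simeq\Ext^1_\cM(X\lact M,N),
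\]
and $\iEnd(M):=\iHom(M,M)$ is an algebra in $\cC$.

For an algebra $A$ in $\cC$, the right $A$-modules form a finite $\cC$-module category $\modc{A}$, with $X\lact N=X\otimes N$. Two algebras are \emph{Morita equivalent} if these module categories are equivalent, and $A$ is \emph{hereditary} if $\modc{A}$ is. For an ideal or right ideal $I$ of $A$, we write $NI$ for the image of $N\otimes I\to N$. Since $\cC$ is semisimple, free modules $X\lact A$ and free bimodules $B\otimes X\otimes A$ are projective.

We use the following four facts.
\begin{enumerate}[label=(F\arabic*)]
\item The Frobenius--Perron dimension $d$ is additive, multiplicative and positive on non-zero objects. The element $R=\sum_{Y\in\Irr(\cC)}d(Y)[Y]$ of $\Gr(\cC)\otimes\mathbb{R}$ satisfies $[X]R=d(X)R$ for all $X\in\cC$ \cite[Propositions~3.3.6 and~3.3.11]{EGNO}.
\item Let $P\in\cM$ be projective, and suppose that each simple object of $\cM$ (and hence each object) is a quotient of some $X\lact P$. Then $\iHom(P,-)\colon\cM\to\modc{\iEnd(P)}$ is an equivalence of module categories \cite[Theorem~7.10.1]{EGNO}. In particular, every finite module category has the form $\modc{A}$.
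\item The functor $N\mapsto-\otimes_BN$ is an equivalence from the category $\bimodc{B}$ of $B$-$B$-bimodules to the category of right exact module endofunctors of $\modc{B}$ \cite[Proposition~7.11.1]{EGNO}.
\item A right adjoint of a $\cC$-bimodule functor is a $\cC$-bimodule functor, in such a way that the unit and counit are bimodule transformations. This is \cite[Lemmas~2.10 and~2.11]{DSS2}, applied to $\cC\boxtimes\cC^{\mathrm{rev}}$.
\end{enumerate}

\subsection{Species and path algebras}
For an algebra $B$ and $E\in\bimodc{B}$, the \emph{tensor algebra} is the algebra
\[
T_B(E)=\bigoplus_{n\geq0}T_n,\qquad T_0=B,\quad T_n=E^{\otimes_Bn},
\]
in $\operatorname{Ind}(\cC)$. An algebra morphism $B\to A$ and a $B$-bimodule morphism $E\to A$ extend, by multiplication in $A$, to a unique algebra morphism $T_B(E)\to A$. A two-sided ideal $I$ is \emph{admissible} if $T_{\geq n}\subseteq I\subseteq T_{\geq2}$ for some $n$. In that case $T_B(E)/I$ lies in $\cC$.

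\begin{definition}[\cite{HS}]\label{def:species}
A \emph{division algebra} in $\cC$ is an algebra that is simple as a right module over itself. A \emph{$\cC$-species} $Q$ consists of division algebras $D_1,\dots,D_r$ and $D_i$-$D_j$-bimodules $E_{ij}$. Its \emph{path algebra} is $T_Q:=T_B(E)$, where $B=\prod_iD_i$ and $E=\bigoplus_{i,j}E_{ij}$.

The graph of $Q$ has an arrow $i\to j$ whenever $E_{ij}\neq0$, and $Q$ is \emph{acyclic} if this graph has no oriented cycle. If all $D_i$ equal $\one$, then $Q$ is a \emph{$\cC$-quiver}.
\end{definition}

Every bimodule $E$ over $\prod_iD_i$ is the direct sum of its components $D_iED_j$. So every tensor algebra over a finite product of division algebras is the path algebra of a species.

\section{Radicals and presentations}\label{sec:radical}
In this section $\cC$ need not be separable. Given an algebra $A$ in $\cC$, we let $J$ denote the radical of the object $A\in\modc{A}$.

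\subsection{The action preserves projective covers}

\begin{lemma}\label{lem:cover}
If $P\to N$ is a projective cover in $\modc{A}$, then so is $X\lact P\to X\lact N$ for every $X\in\cC$.
\end{lemma}

\begin{proof}
For a module $M$, let $p(M)$ be the Frobenius--Perron dimension of its projective cover $P_M$, viewed as an object of $\cC$. The projective $X\lact P_M$ maps onto $X\lact M$, so
\begin{equation}\label{eq:ineq}
p(X\lact M)\leq d(X)\,p(M),
\end{equation}
with equality exactly when this map is a projective cover. As $p$ is additive on direct sums and $\cC$ is semisimple, $[V]\mapsto p(V\lact N)$ is a linear form on $\Gr(\cC)\otimes\mathbb{R}$. Evaluating it on $d(X)R-[X]R=0$ gives
\[
\sum_{Y\in\Irr(\cC)}d(Y)\Big(d(X)\,p(Y\lact N)-p\big(X\lact(Y\lact N)\big)\Big)=0.
\]
Every term is non-negative by \eqref{eq:ineq}, so every term vanishes. The term $Y=\one$ is the claim.
\end{proof}

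\begin{proposition}\label{prop:radical}
Let $A$ be an algebra in $\cC$.
\begin{enumerate}
\item If $S\in\modc{A}$ is semisimple, then so is $X\lact S$ for every $X\in\cC$.
\item We have $\rad N=NJ$ for every $N\in\modc{A}$.
\end{enumerate}
Consequently, $J$ is a nilpotent two-sided ideal, and $\modc{A/J}$ is the full subcategory of semisimple objects of $\modc{A}$.
\end{proposition}

\begin{proof}
For $P$ projective and $V\in\cC$, Lemma~\ref{lem:cover} applied to $P\to\tp P$ gives
\begin{equation}\label{eq:rad}
V\lact\rad P\subseteq\rad(V\lact P).
\end{equation}

(i) Choose an epimorphism $f\colon P\to X\lact S$ with $P$ projective. Its adjoint $X^\vee\lact P\to S$ vanishes on $\rad(X^\vee\lact P)$, and hence on $X^\vee\lact\rad P$. Thus $f$ vanishes on $\rad P$, and $X\lact S$ is semisimple.

(ii) By (i), the module $X\lact(A/J)$ is semisimple. Together with \eqref{eq:rad}, this gives $\rad(X\lact A)=X\lact J$. Take for $X$ the underlying object of $N$. The action $N\lact A\to N$ is an epimorphism of right modules, so it maps $N\lact J$ onto $\rad N$.

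Finally, (ii) gives $AJ=J$ and $J^n=\rad^nA$, and shows that $N$ is semisimple if and only if $NJ=0$.
\end{proof}

\subsection{Basic algebras}
For simple objects $L,L'$ of a finite module category, write $L\sim L'$ if $L'$ is a summand of some $X\lact L$. By Proposition~\ref{prop:radical}(i), this is equivalent to $\iHom(L,L')\neq0$. The relation is clearly reflexive and transitive, and it is symmetric because $\Hom(X\lact L,L')\simeq\Hom(L,X^\vee\lact L')$. We call $A$ \emph{basic} if $\tp A=L_1\oplus\dots\oplus L_r$ with the $L_i$ simple and pairwise inequivalent.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Let $L_1,\dots,L_r$ represent the $\sim$-classes of a finite module category $\cM$. There is an algebra $A$ and an equivalence $\cM\simeq\modc{A}$ taking $\bigoplus_iL_i$ to $\tp A$.
\item If $A$ is basic with $\tp A=\bigoplus_iL_i$, then $A/J\simeq\prod_iD_i$. Here $D_i:=\iEnd(L_i)$ is a division algebra, isomorphic to $L_i$ as a right $A$-module.
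\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply (F2) to the projective cover $P$ of $\bigoplus_iL_i$. The resulting equivalence sends $P$ to $A=\iEnd(P)$.

(ii) Put $B=A/J$. Internal Homs between $B$-modules are the same in $\modc{B}$ as in $\modc{A}$, since the former is a full module subcategory of the latter. As $\iHom(L_i,L_j)=0$ for $i\neq j$, we obtain algebra isomorphisms $B\simeq\iEnd(B)\simeq\prod_i\iEnd(L_i)$. The $i$-th factor is the right $B$-module $\iHom(B,L_i)\simeq L_i$, which is simple.
\end{proof}

\subsection{Presentations by tensor algebras}

\begin{proposition}\label{prop:presentation}
Suppose that $A=B\oplus J$ for a subalgebra $B$, and that $J=E\oplus J^2$ for a $B$-subbimodule $E$. Let $\varphi\colon T_B(E)\to A$ be the algebra morphism extending the inclusions of $B$ and $E$.
\begin{enumerate}
\item The morphism $\varphi$ is an epimorphism with admissible kernel.
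\item It is an isomorphism if and only if $A$ is hereditary.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $B\simeq A/J$, the category $\modc{B}$ is semisimple. So $E$ is a summand of a free right $B$-module, and $E\otimes_BA$ is a projective right $A$-module. By Proposition~\ref{prop:radical}, its top is $E\otimes_B(A/J)\simeq E$, while $\tp J=J/J^2\simeq E$. The multiplication map
\[
m\colon E\otimes_BA\longrightarrow J
\]
induces the identity of $E$ on tops, and is therefore a projective cover.

It follows that $\theta=\id_B\oplus\,m\colon B\oplus(E\otimes_BA)\to A$ is an epimorphism of left $B$-modules. Applying $T_k\otimes_B-$ to it gives epimorphisms $T_k\oplus(T_{k+1}\otimes_BA)\to T_k\otimes_BA$. Composing these for $0\leq k<n$, we obtain an epimorphism
\[
\Theta\colon T_{<n}\oplus(T_n\otimes_BA)\longrightarrow A,
\]
which is invertible if $m$ is. On each summand, $\Theta$ is given by multiplication in $A$. It thus agrees with $\varphi$ on $T_{<n}$ and sends $T_n\otimes_BA$ into $J^n$. Fix $n\geq2$ with $J^n=0$, so that $\Theta$ vanishes on $T_n\otimes_BA$.

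(i) Since $\Theta$ is an epimorphism, so is $\varphi$. Moreover, $\varphi(T_{\geq n})\subseteq J^n=0$. Finally, $\varphi$ maps $T_{\geq2}$ into $J^2$ and maps $T_{<2}$ isomorphically onto the complement $B\oplus E$ of $J^2$. Hence $\ker\varphi\subseteq T_{\geq2}$.

(ii) Suppose that $A$ is hereditary. Then $J$ is projective, so its projective cover $m$ is invertible, and so is $\Theta$. This forces $T_n\otimes_BA=0$, and in particular its summand $T_n$ is zero. Thus $T_B(E)=T_{<n}$, and $\varphi=\Theta$ is invertible.

Conversely, suppose that $\varphi$ is invertible. Then $J\simeq T_{\geq1}\simeq E\otimes_BA$ is projective, so each $X\lact(A/J)$ has projective dimension at most one. Every simple module is a quotient of some $X\lact A$, and hence a summand of its top $X\lact(A/J)$. By induction on length, every module has projective dimension at most one.
\end{proof}

\section{Main theorems}\label{sec:main}

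\subsection{Splitting off the radical}
We first show that the hypotheses of Proposition~\ref{prop:presentation} can always be met when $\cC$ is separable.

\begin{proposition}\label{prop:separable}
Let $\cC$ be separable, and let $B$ be an algebra such that $\modc{B}$ is semisimple. Then $\bimodc{B}$ is semisimple.
\end{proposition}

\begin{proof}
Let $\cE$ be the category of all linear endofunctors of $\modc{B}$. It is a $\cC$-bimodule category via $(X\cdot F\cdot Y)(M)=X\lact F(Y\lact M)$, and
\[
\rho\colon\cC\longrightarrow\cE,\qquad X\longmapsto X\lact-,
\]
is a bimodule functor. A linear functor on $\modc{B}$ is freely determined by its values on the simple modules $L$. Hence $\cE$ is finite semisimple, and $\rho$ has the exact right adjoint $K(F)=\bigoplus_L\iHom(L,F(L))$.

The \emph{centre} of a bimodule category consists of objects $F$ with isomorphisms $X\cdot F\simeq F\cdot X$ that are natural and multiplicative in $X$. Kernels and cokernels in the centre are computed on underlying objects. The centre of $\cC$ is $\cZ(\cC)$. The centre $\cZ(\cE)$ is, by definition, the category of module endofunctors of $\modc{B}$, and these are all exact.

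Bimodule functors and bimodule transformations pass to centres. By (F4), the adjunction $\rho\dashv K$ therefore lifts to the centres, and
\[
\Hom_{\cZ(\cE)}(\Id,F)\simeq\Hom_{\cZ(\cC)}(\one,K(F))
\]
naturally in $F\in\cZ(\cE)$. The right-hand side is exact in $F$, because $K$ is exact and $\cZ(\cC)$ is semisimple. So $\Id$ is projective in $\cZ(\cE)$. By (F3), $B$ is a projective bimodule, and hence a summand of $B\otimes B$. Every bimodule $N\simeq B\otimes_BN\otimes_BB$ is then a summand of the free bimodule $B\otimes N\otimes B$, and is therefore projective.
\end{proof}

\begin{proposition}[Wedderburn--Malcev]\label{prop:section}
Let $\cC$ be separable. For every algebra $A$ in $\cC$, the projection $\pi\colon A\to A/J$ has a section that is an algebra morphism.
\end{proposition}

\begin{proof}
Put $B=A/J$, and consider the free $B$-$A$-bimodule $F=B\otimes A$, for which $F/FJ=B\otimes B$. By Propositions~\ref{prop:radical} and~\ref{prop:separable}, the bimodule $B\otimes B$ has an idempotent endomorphism $e$ with image isomorphic to $B$. As $F$ is a projective bimodule, $e$ lifts to a bimodule endomorphism $f$ of $F$. By Fitting's lemma, $P:=\im f^n$ is a bimodule summand of $F$ for large $n$. Then $P$ is projective as a right $A$-module, and
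\[
P/PJ\simeq\im e^n=\im e\simeq B
\]
as bimodules.

Thus $P\to B$ and $\pi$ are both projective covers of the right $A$-module $B$, and we may identify them. This equips $A$ with a left action $\lambda\colon B\otimes A\to A$ which commutes with right multiplication and for which $\pi$ is left $B$-linear.

Write $\mu$ and $\eta$ for multiplications and units, and put $\sigma=\lambda\circ(B\otimes\eta_A)\colon B\to A$. Right $A$-linearity of $\lambda$ gives $\lambda=\mu_A\circ(\sigma\otimes A)$. The module axioms for $\lambda$ then give
\[
\sigma\circ\mu_B=\lambda\circ(B\otimes\sigma)=\mu_A\circ(\sigma\otimes\sigma),\qquad\sigma\circ\eta_B=\eta_A.
\]
Finally, left $B$-linearity of $\pi$ gives $\pi\circ\sigma=\mu_B\circ(B\otimes\eta_B)=\id_B$.
\end{proof}

\subsection{Gabriel's theorem}

\begin{theorem}\label{thm:gabriel}
Let $\cC$ be a separable fusion category.
\begin{enumerate}
\item Every algebra $A$ in $\cC$ is isomorphic to the quotient of $T_{A/J}(J/J^2)$ by an admissible ideal. If $A$ is basic, this tensor algebra is the path algebra of a $\cC$-species.
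\item Let $L_1,\dots,L_r$ represent the $\sim$-classes of a finite $\cC$-module category $\cM$. Then $\cM\simeq\modc{T_Q/I}$ for a $\cC$-species $Q$ and an admissible ideal $I$, where $D_i=\iEnd(L_i)$, and $E_{ij}\simeq\iExt(L_i,L_j)^\vee$ as objects of $\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Proposition~\ref{prop:section} gives a subalgebra $B$ with $A=B\oplus J$. By Proposition~\ref{prop:separable}, the $B$-subbimodule $J^2\subseteq J$ has a complement $E$. Now apply Proposition~\ref{prop:presentation}(i) and, if $A$ is basic, Lemma~\ref{lem:basic}(ii).

(ii) Apply (i) to the basic algebra $A$ of Lemma~\ref{lem:basic}(i). It remains only to identify the objects $E_{ij}=D_iED_j$.

The summand $P_i=D_iA$ of $A$ is a projective cover of $L_i\simeq D_i$. Its radical is $J_i=D_iJ$, and $J_i/J_iJ\simeq\bigoplus_lE_{il}$. By Lemma~\ref{lem:cover}, every morphism $X\lact P_i\to L_j$ vanishes on $X\lact J_i$. The long exact sequence for $0\to X\lact J_i\to X\lact P_i\to X\lact L_i\to0$ and the equality $L_jJ=0$ thus give
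\[
\Ext^1_A(X\lact L_i,L_j)\simeq\Hom_A(X\lact J_i,L_j)\simeq\Hom_{D_j}(X\lact E_{ij},D_j).
\]
In the semisimple categories $\modc{D_j}$ and $\cC$, the dimension of a Hom space is symmetric in its two arguments. So the last space has dimension
\[
\dim\Hom_{D_j}(D_j,X\lact E_{ij})=\dim\Hom_\cC(\one,X\otimes E_{ij})=\dim\Hom_\cC(X,E_{ij}^\vee).
\]
This holds for all $X$, so $\iExt(L_i,L_j)\simeq E_{ij}^\vee$.
\end{proof}

\subsection{Hereditary algebras have no relations}

\begin{theorem}\label{thm:hereditary}
Let $Q$ be a species in any fusion category $\cC$.
\begin{enumerate}
\item For an admissible ideal $I$, the algebra $T_Q/I$ is hereditary if and only if $I=0$.
\item The zero ideal of $T_Q$ is admissible if and only if $Q$ is acyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A=T_Q/I$, and let $H=T_{\geq1}/I$, which is a nilpotent ideal. The right module $A/H=\prod_iD_i$ is semisimple, so $J\subseteq H$. For a simple module $L$, nilpotence rules out $LH=L$, so $LH=0$. Hence $(A/J)H=0$, that is, $H\subseteq J$.

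We conclude that $J=T_{\geq1}/I$ and $J^2=T_{\geq2}/I$. So $A=B\oplus E\oplus J^2$, and the quotient map $T_Q\to A$ is the morphism $\varphi$ of Proposition~\ref{prop:presentation}. Part (ii) of that proposition is the claim.

(ii) The zero ideal is admissible if and only if $T_n=0$ for some $n$. For $n\geq1$, the object $T_n$ is the direct sum of the objects
\[
E_{i_0i_1}\otimes_{D_{i_1}}\cdots\otimes_{D_{i_{n-1}}}E_{i_{n-1}i_n},
\]
indexed by the paths $i_0\to\dots\to i_n$ in the graph of $Q$. A finite graph is acyclic exactly when its paths have bounded length, so it suffices to show that these objects are non-zero.

By induction, we need only check that $M\otimes_DN\neq0$ for a non-zero right module $M$ and a non-zero left module $N$ over a division algebra $D$. The radical of $D$ is zero, so $\modc{D}$ is semisimple by Proposition~\ref{prop:radical}. The action $M\lact D\to M$ has a non-zero adjoint $D\to M^\vee\lact M$, which is a split monomorphism because $D$ is simple. Hence $N\simeq D\otimes_DN$ is a summand of $M^\vee\otimes(M\otimes_DN)$.
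\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:gabriel}(ii) to $\cM=\modc{A}$ to obtain $Q$ and $I$. Heredity depends only on the category of modules, so the remaining assertions are Theorem~\ref{thm:hereditary}.
\end{proof}

We close with the statements for module categories. An \emph{equivalence} of $\mathbb{Z}_+$-modules over $\Gr(\cC)$ is a module isomorphism that matches the classes of simple objects.

\begin{corollary}
Let $\cM$ be a finite module category over a separable fusion category $\cC$.
\begin{enumerate}
\item The category $\cM$ is hereditary if and only if $\cM\simeq\modc{T_Q}$ for an acyclic $\cC$-species $Q$.
\item We have $\cM\simeq\modc{T_Q/I}$ for a $\cC$-quiver $Q$ and an admissible ideal $I$ if and only if $\Gr(\cM)$ is equivalent to $\Gr(\cC)^{\oplus r}$ for some $r$. In that case, $I=0$ exactly when $\cM$ is hereditary.
\end{enumerate}
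\end{corollary}

\begin{proof}
Part (i) and the last sentence of (ii) follow from Theorems~\ref{thm:gabriel} and~\ref{thm:hereditary}.

If $Q$ is a $\cC$-quiver with $r$ vertices, the proof of Theorem~\ref{thm:hereditary} shows that $T_Q/I$ modulo its radical is a product of $r$ copies of $\one$. The semisimple modules then form the module category $\cC^{\oplus r}$, which gives the equivalence of Grothendieck groups.

Conversely, given such an equivalence, let $L_i$ be the simple object corresponding to the unit in the $i$-th copy of $\Gr(\cC)$. The objects $X\lact L_i$, for $X\in\Irr(\cC)$ and $1\leq i\leq r$, list the simple objects of $\cM$ without repetition. So the $L_i$ represent the $\sim$-classes and satisfy $\iEnd(L_i)\simeq\one$. Theorem~\ref{thm:gabriel}(ii) now produces a $\cC$-quiver.
\end{proof}

\end{document}
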